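\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\etal}{{\em et al.~}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tRG}{\mathsf{RG}}
\newcommand{\tRB}{\mathsf{RB}}
\newcommand{\tGB}{\mathsf{GB}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Every 3-Connected Planar Graph Has a Planar\\ Increasing-Chord Drawing with Local Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A path in a straight-line drawing is \emph{self-approaching} if a point travelling along it never moves away from any part of the path that is still ahead. It has \emph{increasing chords} if this is true in both directions. Alamdari, Chan, Grant, Lubiw and Pathak asked whether every 3-connected planar graph can be drawn so that all pairs of vertices are joined by self-approaching paths, and whether local routing can find these paths.

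We answer both questions affirmatively, with drawings that have no crossings. For every $\eps>0$, every 3-connected plane graph has a \emph{planar} straight-line drawing in which:
(1) any two vertices are joined by an increasing-chord path of detour at most $\sqrt2+\eps$;
(2) a memoryless local rule, the same for all graphs, follows these paths;
(3) moving repeatedly to any neighbour in the disc whose diameter joins the current vertex to the destination always delivers, with dilation at most $\sqrt2+\eps$.
\end{abstract}

\section{Introduction}

Write $D(a,b)$ for Euclidean distance. A directed curve is \emph{self-approaching}~\cite{IKL} if $D(a,c)\ge D(b,c)$ whenever $a,b,c$ occur on it in this order. It has \emph{increasing chords}~\cite{Rote} if its reverse is self-approaching as well. Alamdari \etal\cite{ACGLP} carried these notions over to graphs: a straight-line drawing is \emph{self-approaching}, or \emph{increasing-chord}, if it has a path of that kind from every vertex to every other vertex. Such a drawing is \emph{greedy}, meaning that every vertex has a neighbour closer to any given destination. It also offers something that greedy drawings do not, namely paths of bounded \emph{detour}: the length of the path between any two of its points is at most a constant times their distance.

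Every 3-connected planar graph has a greedy drawing~\cite{LM,AFG}. Alamdari \etal asked whether it also has a self-approaching one. They singled out a stronger form of the question, in which the paths must be found by \emph{local routing}, that is, by a fixed rule that sees only the coordinates of the current vertex, its neighbours and the destination. As they observed, this would give every 3-connected planar graph an embedding that supports local routing with bounded detour.

The main progress is due to N\"ollenburg, Prutkin and Rutter~\cite{NPR}. They found increasing-chord drawings for triangulations, in general with crossings, and crossing-free ones for planar 3-trees. They also showed that the approach used for greedy drawings, which is to draw a spanning binary cactus, cannot work in general.

Our main result is that every 3-connected plane graph has a planar increasing-chord drawing (Theorem~\ref{thm:main}, Section~\ref{sec:drawing}). To our knowledge, previous work gives neither self-approaching drawings of all 3-connected planar graphs, even with crossings, nor planar ones of all triangulations. The theorem also implies the existence of planar greedy drawings~\cite{DDF} and of planar strongly monotone drawings~\cite{FIKKMS} for this class, which were proved by unrelated methods. Neither hypothesis can be dropped, since $K_{2,11}$ and $K_{3,16}$ have no greedy drawings~\cite{PR}.

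In our drawing every edge is almost horizontal or almost vertical. Each vertex has its own tiny angle, which controls how far its edges tilt. Traversals of the three trees of a Schnyder wood give the order of the $x$-coordinates, the order of the $y$-coordinates, and the order of these angles. The difficulty is that making room for one part of the graph stretches edges elsewhere, and an edge that becomes too flat meets its steep neighbours at an acute angle. We show that in an extremal Schnyder wood an edge is stretched only by vertices with larger angles, so the angles can be chosen one after another. This is the subject of Section~\ref{sec:orders}.

Section~\ref{sec:routing} gives two routing rules (Theorem~\ref{thm:routing}). One is purely geometric and has dilation at most $\sqrt2+\eps$. The other follows the increasing-chord paths themselves, and so answers the stronger question of Alamdari \etal It uses short labels that it reads from the leading digits of the coordinates.

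\section{Background}

Papadimitriou and Ratajczak~\cite{PR} conjectured that 3-connected planar graphs have greedy drawings. The proofs by Leighton and Moitra~\cite{LM} and Angelini \etal\cite{AFG} produce crossings. Planar greedy drawings were obtained by Dhandapani~\cite{Dhandapani} for triangulations, and by Da Lozzo, D'Angelo and Frati~\cite{DDF} for all 3-connected planar graphs. Felsner \etal\cite{FIKKMS} used circle packings to find planar \emph{strongly monotone} drawings, in which any two vertices are joined by a path that is monotone in the direction from one to the other. Increasing-chord drawings are both greedy and strongly monotone~\cite{NPR}.

Self-approaching curves have detour below $5.34$~\cite{IKL}, and increasing-chord curves have detour at most $2\pi/3$~\cite{Rote}. Small \emph{dilation}, which compares path length with distance only for the two ends, is easier to achieve: every connected planar graph has a planar drawing of dilation $1+\eps$~\cite{ABBCFMV}. That result does not provide a routing rule. Bose \etal\cite{BFRV} showed that every triangulation has an embedding with local routing of dilation $5/\sqrt3$. Gabriel triangulations are increasing-chord drawings~\cite{DFG}, but no local rule finds self-approaching paths in all of them~\cite{BBCKLV}.

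Several ingredients of our proof have precedents. Paths made of two monochromatic pieces of a Schnyder wood~\cite{Schnyder} are the ones used for planar 3-trees in~\cite{NPR}. Moving subtrees of one colour horizontally as rigid blocks is the idea of the shift method~\cite{FPP}. Extremal Schnyder woods are related to leftist canonical orderings~\cite{BBC} and, for triangulations, to Tamari intervals~\cite{BB}; Lemma~\ref{lem:horizon} below is a nesting property in that spirit. Our second routing rule adapts interval routing on trees~\cite{SK}, and coordinates that carry combinatorial routing information appear in~\cite{GS}.

\section{Preliminaries}

We identify the vertices of a drawing with points. The following test is the characterization of self-approaching polygonal paths in~\cite{ACGLP}, applied in both directions.

\begin{lemma}[\cite{ACGLP}]\label{lem:test}
A polygonal path has increasing chords iff every edge, traversed from $v$ to $v'$, satisfies $(w-v')\cdot(v'-v)\ge0$ for all later vertices $w$ and $(v-w)\cdot(v'-v)\ge0$ for all earlier vertices $w$.
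\end{lemma}

Let $G$ be a 3-connected plane graph with $n$ vertices. Choose \emph{roots} $a_b,a_g,a_r$ in clockwise order on the outer face, pictured at the top, bottom right and bottom left. A \emph{Schnyder wood}~\cite{Schnyder,DTV,Felsner01} directs each edge in one or both directions and colours each direction blue, green or red, the two directions of an edge getting different colours. The root $a_i$ also has an outgoing half-edge of colour $i$ in the outer face. Every vertex has exactly one outgoing edge of each colour, in the clockwise order blue, green, red. Its incoming edges of one colour lie in the closed sector between its outgoing edges of the other two colours. No inner face is bounded by a directed cycle of one colour.

An edge has \emph{type} $\tR$, $\tG$, $\tB$, $\tRG$, $\tRB$ or $\tGB$ according to the colours it carries. We call it \emph{red} if red is among them, and likewise for green and blue. We use these standard facts~\cite{DTV,Felsner01,BFM}.

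\begin{itemize}
\item[(S1)] The edges of colour $i$ form a spanning tree $T_i$ directed towards $a_i$. We write $r(v),g(v),b(v)$ for the parents of $v$, and $P_i(v)$ for the path from $v$ to $a_i$ in $T_i$. The three paths $P_i(v)$ pairwise share only $v$, and they divide $G$ into three closed regions. Let $R_i(v)$ be the region between the two paths of colours other than $i$. If $u\in R_i(v)$, then $R_i(u)\subseteq R_i(v)$.
\item[(S2)] The outer path between $a_i$ and $a_j$ consists of edges that carry both colours $i$ and $j$.
\item[(S3)] In clockwise order, the boundary of an inner face consists of the following six parts (Figure~\ref{fig:face}). The top and the walls may have no edges.
\begin{itemize}
\item The \emph{left edge} $pz_1$, of type $\tR$, $\tB$ or $\tRB$, with $r(z_1)=p$ or $b(p)=z_1$.
\item The \emph{top} $z_1,\dots,z_k$, a path of $\tRG$ edges, green towards $z_k$.
\item The \emph{right edge} $z_kq$, of type $\tG$, $\tB$ or $\tGB$, with $g(z_k)=q$ or $b(q)=z_k$.
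\item The \emph{right wall} from $q$ to $q'$, a path of $\tRB$ edges, blue towards $q$.
\item The \emph{bottom edge} $q'p'$, of type $\tR$, $\tG$ or $\tRG$, with $r(q')=p'$ or $g(p')=q'$.
\item The \emph{left wall} from $p'$ to $p$, a path of $\tGB$ edges, blue towards $p$.
\end{itemize}
\end{itemize}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small}]
\coordinate (pp) at (0,0); \coordinate (qq) at (6,0.5);
\coordinate (q) at (6,1.8); \coordinate (zk) at (5.4,3.5);
\coordinate (z1) at (-0.5,2.9); \coordinate (p) at (-0.5,1.3);
\draw (pp)--(p)--(z1)--(zk)--(q)--(qq)--cycle;
\foreach \v in {pp,qq,q,zk,z1,p} \fill (\v) circle (0.06);
\fill (-0.25,0.65) circle (0.06); \fill (6,1.15) circle (0.06);
\fill (1.47,3.1) circle (0.06); \fill (3.43,3.3) circle (0.06);
\node[below left] at (pp) {$p'$}; \node[below right] at (qq) {$q'$};
\node[left] at (q) {$q$}; \node[above right] at (zk) {$z_k$};
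\node[above left] at (z1) {$z_1$}; \node[right] at (p) {$p$};
\node[left] at (-0.7,2.1) {left edge ($\tR,\tB,\tRB$)};
\node[left] at (-0.5,0.6) {left wall ($\tGB$)};
\node[right] at (5.9,2.7) {right edge ($\tG,\tB,\tGB$)};
\node[right] at (6.2,1.15) {right wall ($\tRB$)};
\node at (2.5,3.7) {top ($\tRG$)};
\node at (3,-0.25) {bottom edge ($\tR,\tG,\tRG$)};
\end{tikzpicture}
\caption{The parts of an inner face (not to scale).}
\label{fig:face}
\end{figure}

We keep the names $p,p',q,q',z_j$ for the vertices of whichever face is being discussed. By (S2) and (S3), every edge that is not blue is the bottom edge of an inner face, and every edge that is not green is the left edge of an inner face. Every bidirected inner edge lies on the top or on a wall of exactly one inner face.

Superimposing $G$ and its dual gives a plane digraph $\vec G$ whose nodes are the vertices, edges and inner faces of $G$. Each vertex points to its outgoing edges. Each face points to its left, right and bottom edges. Each inner edge $e$ points to one node $\tau(e)$: its head if $e$ has one direction, and otherwise the face on whose top or wall it lies. This digraph is part of the oriented \emph{completion} of the wood. Felsner~\cite{Felsner04} proved that the Schnyder woods with given roots form a distributive lattice under reversal of directed cycles of the completion. One extreme element of the lattice gives the following.

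\begin{itemize}
\item[(S4)] There is a Schnyder wood for which $\vec G$ has no counterclockwise directed cycle.
\end{itemize}

We fix such a wood for the rest of the paper. Every vertex counts as its own ancestor and descendant, and two vertices are \emph{unrelated} in a tree if neither is an ancestor of the other. The next lemma says that the three trees are orderly spanning trees~\cite{CLL,MAN}. We include a proof to fix the orientation.

\begin{lemma}\label{lem:orderly}
Let $i,j,k$ be the three colours in any order. List the children of each vertex of $T_i$ starting from the side of its outgoing edge of colour $j$. Suppose that $uv$ is not in $T_i$, and is directed from $u$ to $v$ in colour $j$ or from $v$ to $u$ in colour $k$. Then $u$ and $v$ are unrelated in $T_i$, and $v$ precedes $u$ in preorder.
\end{lemma}
\begin{proof}
The edge $uv$ lies in $R_k(u)$, and hence so does $P_i(v)$.

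Suppose that $uv$ has colour $j$ from $u$ to $v$. Then $v\notin P_i(u)$ by (S1). Also $u\notin P_i(v)$, because within $R_k(u)$ a path of colour $i$ could enter $u$ only along $uv$.

In the remaining case $u\notin P_i(v)$ by (S1). If $v\in P_i(u)$, then each of $u,v$ lies in the other's region $R_j$, so $R_j(u)=R_j(v)$. This is impossible, since $uv$ belongs to $R_j(v)$ but meets $u$ strictly between its outgoing edges of colours $i$ and $j$.

So $u$ and $v$ are unrelated. The path $P_i(v)$ joins $P_i(u)$ from inside $R_k(u)$, which is the side from which children are listed.
\end{proof}

For distinct vertices $s,t$ we define the \emph{canonical path} from $s$ to $t$. If $s$ lies on some $P_i(t)$, follow that path backwards to $t$. Otherwise $s$ lies in exactly one region $R_k(t)$. Follow $P_k(s)$ until it first meets a path $P_j(t)$, which happens with $j\ne k$, and then follow $P_j(t)$ backwards.

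An \emph{$ij$-path from $u$ to $v$} is a simple path that follows $P_i(u)$ to a \emph{meeting vertex} $m$ and then follows $P_j(v)$ backwards. Either part may be empty. Every canonical path, or its reverse, is a $br$-path, a $gr$-path or a $gb$-path.

\section{Ordering the vertices}\label{sec:orders}

We begin with a local consequence of (S4). A mirror image of it is proved by Ortlieb and Schmidt~\cite{OS}.

\begin{lemma}\label{lem:knee}
Let $v$ be a vertex.
\begin{itemize}
\item[(a)] If its outgoing blue edge has type $\tRB$, then no $\tG$ edge enters $v$.
\item[(b)] If its outgoing red edge has type $\tRG$, then no $\tB$ edge enters $v$.
\item[(c)] If its outgoing green edge has type $\tGB$, then no $\tR$ edge enters $v$.
\end{itemize}
\end{lemma}
\begin{proof}
If (a) fails, the outgoing blue edge $e$ of $v$ is followed counterclockwise by an incoming $\tG$ edge $e'$. The face $f$ between them has $e$ on its right wall and $e'$ as its bottom edge. Then $v\to e\to f\to e'\to v$ is a counterclockwise cycle of $\vec G$. Permuting the colours cyclically gives (b) and (c).
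\end{proof}

We now define three linear orders of the vertices.

\begin{itemize}
\item The \emph{level} $\ell(v)\in\{1,\dots,n\}$ is the rank of $v$ in the preorder of $T_r$, with children listed from the green side. A child joined by an $\tRG$ edge comes first. So along a path of $\tRG$ edges, followed in the green direction, the level increases by one at each step.
\item The \emph{blue order} $<_b$ is the preorder of $T_b$, with children listed from the red side. A child joined by an $\tRB$ edge comes first.
\item The \emph{height order} $\prec$ is a traversal of $T_g$, with children listed from the red side. At each vertex $v$ we list first the subtree of the child joined by an $\tRG$ edge, if there is one, then $v$, and then the subtrees of the other children. A child joined by a $\tGB$ edge comes last.
\end{itemize}

Let $A(v)$ be the set of descendants of $v$ in $T_g$. It is an interval of $\prec$, and we denote its last vertex by $\last(v)$. A relation such as $A(u)\prec v$ is meant for all elements of the set.

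\begin{lemma}\label{lem:orders}
The following hold whenever the parents mentioned exist.
\begin{itemize}
\item[(a)] $A(r(v))\prec v$.
\item[(b)] $v\prec A(b(v))$. If the edge from $v$ to $b(v)$ is not of type $\tGB$, then $A(v)\prec A(b(v))$.
\item[(c)] If the edge from $v$ to $g(v)$ is not of type $\tRG$, then $g(v)\prec A(v)$.
\item[(d)] $\ell(r(v))<\ell(v)<\ell(b(v))$.
\item[(e)] If the green path from $v$ to $m$ has an edge that is not of type $\tRG$, then every descendant of $m$ in $T_r$ has smaller level than $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Statements (a)--(d) follow from the definitions when the edge belongs to the tree that defines the order, and from Lemma~\ref{lem:orderly} when it does not.

For (e), let $L(w)$ be the largest level of a descendant of $w$ in $T_r$. If the edge from $w$ to $g(w)$ has type $\tRG$, then $L(g(w))\le L(w)$. Otherwise $L(g(w))<\ell(w)$ by Lemma~\ref{lem:orderly}. Let $z$ be the first vertex of $P_g(v)$ whose outgoing green edge is not of type $\tRG$. Then $L(m)\le L(g(z))<\ell(z)$. The levels from $\ell(v)$ to $\ell(z)$ belong to red ancestors of $z$, and none of these is a red descendant of $g(z)$. Hence $L(g(z))<\ell(v)$.
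\end{proof}

In particular $a_r$ is first and $a_b$ is last in height order.

\begin{lemma}\label{lem:face}
Every inner face has the following properties.
\begin{itemize}
\item[(a)] If the bottom edge has type $\tG$, then $q=q'$. If $k\ge2$, then the right edge is green. If the left edge has type $\tR$, then $p=p'$.
\item[(b)] The outgoing blue edge of $q$ has type $\tB$ or $\tGB$.
\item[(c)] $p\prec z_1$ and $q\prec z_1$. If the bottom edge is red, then $p\prec q'$.
\item[(d)] $p\le_b p'<_b q\le_b q'$ and $z_k<_b q$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:knee}. Part (c) follows from Lemma~\ref{lem:orders}(a)--(c), since $z_1\in A(z_k)$ and $p\in A(p')$. For (d), Lemma~\ref{lem:orderly} shows that $p'$ precedes $q'$ and is unrelated to it in $T_b$. The vertices of the right wall are blue ancestors of $q'$ and are consecutive in blue order, so $p'$ precedes all of them. Finally, $z_k$ is either the blue parent of $q$ or precedes $q$ by Lemma~\ref{lem:orderly}.
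\end{proof}

\begin{lemma}\label{lem:compare}
Consider a path from $u$ to $v\ne u$ with meeting vertex $m$.
\begin{itemize}
\item[(a)] For a $br$-path, $u\prec v$ and $\ell(u)<\ell(v)$.
\item[(b)] For a $gb$-path with $v\ne m$, we have $v\prec u$ and $\ell(v)<\ell(u)$.
\item[(c)] For a $gr$-path with $v\ne m$, we have $A(m)\prec v$, and so $u\prec v$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (c) are immediate from Lemma~\ref{lem:orders}. In (b), let $c$ be the vertex after $m$. Then $v\preceq c\prec A(m)$ and $\ell(v)\le\ell(c)<\ell(m)$. If the green part has an edge not of type $\tRG$, then $\ell(m)<\ell(u)$. Otherwise its vertices occupy all levels from $\ell(u)$ to $\ell(m)$, and so $\ell(c)<\ell(u)$.
\end{proof}

For a vertex $u$, let $\hat u$ be the head of the first edge of $P_g(u)$ that is not of type $\tRG$, and let $\hat u=a_g$ if there is no such edge. The \emph{horizon} of $u$ is
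\[
h(u)=\last(\hat u).
\]
Height and level can disagree, but the next lemma shows that they do not disagree below the horizon.

\begin{lemma}\label{lem:below}
If $u\prec w\preceq h(u)$, then $\ell(w)>\ell(u)$.
\end{lemma}
\begin{proof}
Suppose that $u\prec w$ and $\ell(w)<\ell(u)$. By Lemma~\ref{lem:compare}(a,b), the canonical path between $u$ and $w$, suitably directed, is a $gr$-path. Its green part has an edge not of type $\tRG$, as otherwise the whole path would be a reversed red path, along which height and level both increase. By Lemma~\ref{lem:orders}(e) the path starts at $u$, and its meeting vertex $m$ lies on $P_g(\hat u)$.

If $w\ne m$, then $A(\hat u)\subseteq A(m)\prec w$. If $w=m$, then $w\ne\hat u$ because $\hat u\prec u$. So $w$ is outside the interval $A(\hat u)$, which contains $u$. In both cases $h(u)\prec w$.
\end{proof}

The following lemma is the global consequence of (S4) on which the construction depends.

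\begin{lemma}\label{lem:horizon}
In every inner face, $\last(q)\preceq h(p')$.
\end{lemma}
\begin{proof}
Let $f$ be the face, and put $u=p'$ and $c=\hat u$. It suffices to show $q\in A(c)$. This is clear if $c=a_g$. If the bottom edge has type $\tG$, then $q=q'=c$. So assume that $c\ne a_g$, that the bottom edge is red, and, for a contradiction, that $q\notin A(c)$. We will find a counterclockwise cycle in $\vec G$.

Let $e_0=zc$ be the edge by which $P_g(u)$ enters $c$, and let $e_1$ be the outgoing blue edge of $c$. Either $e_0$ has type $\tGB$ and $e_1=e_0$, or $e_0$ has type $\tG$ and $e_0\to c\to e_1$ in $\vec G$. Put
\[
A'=\{v: c\prec v\preceq\last(c)\},
\]
and note that $u\in A'$. Call an edge \emph{escaping} if its lower end in $\prec$ is in $A'$ and its upper end comes after $\last(c)$. An escaping edge is not green. The path $p',q',\dots,q$ of $f$ increases in $\prec$, so it contains an escaping edge $e^*$.

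Call a node of $\vec G$ \emph{allowed} unless it is a vertex or an edge of $P_g(c)$. All faces, all vertices of $A'$, all edges between vertices of $A'$, all escaping edges, and $e_1$ are allowed. So is $b(v)$ for $v\in A(c)$, because $v\notin A(b(v))$ by Lemma~\ref{lem:orders}(b). The walks below use only such nodes and the edge $e_0$.

\medskip\noindent
\emph{Claim. For every inner escaping edge $e$, there is a directed walk from $e_1$ to $\tau(e)$ through allowed nodes.}

\smallskip
We use induction, taking the escaping edges in decreasing blue order of their lower ends, and breaking ties in increasing height order of their upper ends. Let $F$ be the face whose left edge is $e$. For the proof of the claim, $p,p',q,q',z_j$ refer to $F$. Thus $p\in A'$ and $\last(c)\prec z_1$. Since $F\to e\to\tau(e)$, it is enough to reach one of these three nodes.

If $c$ lies on the left wall of $F$, then so does $e_1$, and $e_1\to F$. Otherwise the whole left wall is in $A'$. If the bottom edge of $F$ has type $\tG$, then $q=g(p')\in A'\cup\{c\}$. If it is red, then the path $p',q',\dots,q$ either contains an escaping edge or ends in $A'$. Moreover, when $q\in A'\cup\{c\}$ the right edge cannot be green, since that would put $z_1$ in $A(c)$. It then has type $\tB$, and $k=1$.

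So $F$ has an inner edge $e^-$ that is escaping or equal to $e_1$, and that is of one of the three kinds listed below. Its lower end is $p'$ or lies on the right wall. By Lemma~\ref{lem:face}(c,d), an escaping $e^-$ comes before $e$ in the induction. Hence we can reach $\tau(e^-)$, and we continue as follows.
\begin{itemize}
\item \emph{$e^-$ is on the right wall.} Then $\tau(e^-)=F$.
\item \emph{$e^-$ is the bottom edge and has type $\tR$.} Then $\tau(e^-)=p'$. If the left wall has an edge, the outgoing blue edge of $p'$ leads to $F$. Otherwise $p'=p$, and either $e$ is blue and $p\to e$, or $e$ has type $\tR$ and $\tau(e)=p$.
\item \emph{$e^-$ is the right edge and has type $\tB$.} Then $\tau(e^-)=z_1$. Either $e$ is red and $z_1\to e$, or $e$ has type $\tB$ and $\tau(e)=z_1$.
\end{itemize}
This proves the claim.

\medskip
Apply the claim to $e^*$. Let $e$ now be the bottom edge of $f$. Either $e^*=e$, or $\tau(e^*)=f$ and $f\to e$. So we reach $\tau(e)$. If the outgoing green edge of $u$ has type $\tRG$, it is an inner edge, as $c\neq a_g$. It lies on the top of a face whose right edge is $e_0$, by Lemma~\ref{lem:face}(a). Hence we can get from that edge to $e_0$. If the outgoing green edge of $u$ has another type, it is $e_0$ itself. Since $e$ is the outgoing green edge of $u$ or satisfies $\tau(e)=u$, our walk extends to $e_0$.

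Shorten the walk as far as possible and, if $e_0\ne e_1$, close it with $e_0\to c\to e_1$. The result is a directed cycle $C$ through $e_0$ that meets $P_g(c)$ at most in $c$.

Suppose that $e_0$ has type $\tGB$. In clockwise order, its neighbours in $\vec G$ are $z$, $\tau(e_0)$, $c$, and the face whose right edge is $e_0$. The cycle avoids $c$ and leaves $e_0$ towards $\tau(e_0)$, so $c$ is on its right. Suppose instead that $e_0$ has type $\tG$. Then $C$ enters $c$ along an incoming green edge and leaves along the outgoing blue edge, so the outgoing green edge of $c$ is on its right. In both cases $P_g(c)$ connects the right side of $C$ to the outer face. Thus $C$ is counterclockwise, contradicting (S4).
\end{proof}

\section{Constructing planar increasing-chord drawings}\label{sec:drawing}

\begin{theorem}\label{thm:main}
For every $\eps>0$, every 3-connected plane graph has a planar straight-line drawing in which every canonical path has increasing chords and has detour at most $\sqrt2+\eps$.
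\end{theorem}

We define the coordinates, estimate the directions of the edges, and then verify planarity, increasing chords and detour in turn.

Let $K$ be a power of two with $K\ge n2^{n+3}$ and $K\ge16n/\eps$. Give each vertex the parameter
\[
\beta_v=K^{-6^{\,n-\ell(v)}}\le 1/K .
\]
These parameters increase with the level, and summing the exponents gives
\begin{equation}\label{eq:product}
\prod_{w:\ \ell(w)>\ell(u)}\beta_w^5=K\beta_u .
\end{equation}

The $y$-coordinates follow the height order. Choose $y(a_r)\in[1,2)$. If $v$ comes immediately after $u$ in $\prec$, choose
\begin{equation}\label{eq:y}
\frac{y(u)}{\beta_u^2\beta_v^2}\le y(v)<\frac{2y(u)}{\beta_u^2\beta_v^2}.
\end{equation}
Any such choices will do; we use this freedom in Section~\ref{sec:routing}. Put $X(v)=y(v)/\beta_v$. Then
\begin{equation}\label{eq:scale}
u\prec v\quad\Longrightarrow\quad y(u)\le X(u)\le\beta_v^2\,y(v).
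\end{equation}
In particular $X$ also increases along $\prec$.

The $x$-coordinates follow the blue order. Put $\gamma(a_b)=0$, and define the \emph{gap} before any other vertex $c$ by the type of its outgoing blue edge:
\[
\gamma(c)=\begin{cases}
0&\text{for type }\tRB,\\
X(\last(c))&\text{for type }\tB,\\
\beta_{b(c)}\,y(b(c))&\text{for type }\tGB.
\end{cases}
\]
Finally, let $x(v)=\sum_{c\le_b v}\gamma(c)$.

\begin{lemma}\label{lem:gaps}
\hfill
\begin{itemize}
\item[(a)] If $\gamma(c)>0$, then $\gamma(c)\ge X(c)$, and $\gamma(c)\ge X(w)$ whenever $w\in A(s)$ for a $\tG$ edge from $s$ to $c$.
\item[(b)] For $c\ne a_b$ we have $\gamma(c)\le X(\last(c))$ and $\gamma(c)\le y(b(c))$.
\item[(c)] If $x(u)<x(v)$, then $x(v)-x(u)\ge X(v)$.
\item[(d)] If $w$ is a blue descendant of $v$, then $0\le x(w)-x(v)\le2\beta_v\,y(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
For type $\tB$, the vertices named in (a) lie in $A(c)$, and $\last(c)\prec b(c)$ by Lemma~\ref{lem:orders}(b). For type $\tGB$, they precede $b(c)$, and $b(c)\in A(c)$. So (a) and (b) follow from~\eqref{eq:scale}.

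For (c), let $c$ be the last vertex with $c\le_b v$ and $\gamma(c)>0$. Then $u<_b c$. Each later vertex up to $v$ is the first blue child of its predecessor. Hence $v\preceq c$, and $\gamma(c)\ge X(c)\ge X(v)$.

For (d), add the gaps of all proper blue descendants of $v$. A child joined by a $\tGB$ edge contributes $\beta_vy(v)$. Every other descendant contributes at most $\beta_v^2y(v)$, by~\eqref{eq:scale} and (b). Since $n\beta_v\le1$, the bound follows.
\end{proof}

Next we show that the gaps spanned by an edge are bounded in terms of the horizon of its left end.

\begin{lemma}\label{lem:width}
In every inner face, each vertex $c$ with $p'<_b c\le_b q'$ has $\gamma(c)\le X(h(p'))$.
\end{lemma}
\begin{proof}
We use downward induction on the height of the upper end of the bottom edge. Assume $\gamma(c)>0$. The vertices of the right wall other than $q$ have zero gaps, so $p<_b c\le_b q$. Hence the path $p,z_1,\dots,z_k,q$ has an edge $vv'$, traversed from $v$ to $v'$, with $v<_b c\le_b v'$.

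Suppose that $vv'$ is not blue. Then it is the bottom edge of another face, in which $v$ plays the role of $p'$. Its upper end is one of the $z_j$, so induction gives $\gamma(c)\le X(h(v))$. If $vv'$ is the left edge, then $v=p=p'$ by Lemma~\ref{lem:face}(a). Otherwise $v$ is one of the $z_j$ and the right edge is green. Then $\hat v=q$, and $h(v)=\last(q)\preceq h(p')$ by Lemma~\ref{lem:horizon}.

Suppose that $vv'$ is blue. It is not the left edge, since that would give $v'<_b v$. So it is the right edge. If $c=q$, then $\gamma(c)\le X(\last(q))\le X(h(p'))$. Otherwise $c$ descends from a blue child of $z_k$ that precedes $q$. The child immediately before $q$ lies on our face, so it is $p$. As $p<_b c$, the vertex $c$ is a proper blue descendant of $p$. Thus $\gamma(c)\le y(b(c))\le y(p)$, and $p\preceq h(p')$ because $p\in A(p')$.
\end{proof}

\begin{lemma}\label{lem:edges}
\hfill
\begin{itemize}
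\item[(a)] A blue edge from $c$ to $v=b(c)$ goes up, and $0\le x(c)-x(v)\le4\beta_v\,(y(v)-y(c))$. It is vertical if it has type $\tRB$.
\item[(b)] A $\tG$ or $\tGB$ edge from $s$ to $c=g(s)$ goes down, and $x(c)-x(s)\ge\beta_s\,y(s)$. For type $\tG$ we have $x(c)-x(s)\ge X(s)$.
\item[(c)] An $\tR$ or $\tRG$ edge between $u=r(v)$ and $v$ has $x(v)-x(u)\ge X(v)$, and its slope lies in $[4\beta_u,\beta_v]$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:gaps}(d) and $y(c)\le y(v)/2$. In (b) the edge is the right edge of an inner face. So $s<_b c$ and $\gamma(c)>0$ by Lemma~\ref{lem:face}. Now use the definition of $\gamma(c)$ for type $\tGB$, and Lemma~\ref{lem:gaps}(a) for type $\tG$.

In (c) the edge is the bottom edge of a face with $p'=u$ and $q'=v$. By Lemma~\ref{lem:face}(b,d) we have $x(u)<x(v)$. Hence $x(v)-x(u)\ge X(v)$, and the slope is at most $\beta_v$.

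For the lower bound, let $h=h(u)$. Lemma~\ref{lem:horizon} gives $u\prec v\preceq q\preceq h$. By Lemma~\ref{lem:below}, every $w$ with $v\preceq w\preceq h$ has larger level than $u$. Therefore~\eqref{eq:y} and~\eqref{eq:product} give
\[
X(h)\le 2^n\,y(v)\prod_{v\preceq w\preceq h}\beta_w^{-5}\le\frac{2^n\,y(v)}{K\beta_u}.
\]
By Lemma~\ref{lem:width}, $x(v)-x(u)\le nX(h)$. Since $y(v)-y(u)\ge y(v)/2$, the slope is at least $K\beta_u/(n2^{n+1})\ge4\beta_u$.
\end{proof}

\begin{lemma}\label{lem:planar}
The drawing is planar and has the given embedding.
\end{lemma}
\begin{proof}
The boundary of an inner face consists of two $y$-monotone paths from its lowest vertex to $z_k$: a \emph{left path} through $p$ and a \emph{right path} through $q$. The lowest vertex is $p'$ if the bottom edge is red, and it is $q=q'$ otherwise. By Lemmas~\ref{lem:face} and~\ref{lem:edges},
\[
x(p)\le x(p')<x(q')=x(q)\qquad\text{and}\qquad x(z_1)\le\dots\le x(z_k)<x(q).
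\]
We show that the left path is strictly to the left of the right path at all intermediate heights. By linearity it suffices to check the heights of vertices.

A vertex $z_j$ with $j<k$ is higher than $q$. At that height the right path is the right edge, which is to the right of $x(z_k)$.

Suppose that the bottom edge is red. The vertices of the left wall other than $p'$ are lower than $q'$ and to the left of $p'$, so they are to the left of the bottom edge. The vertices of the right wall have heights between $y(p)$ and $y(z_1)$, and they are to the right of both ends of the left edge.

Suppose that the bottom edge has type $\tG$. The right path is the single edge $qz_k$. The vertices of the left wall have $x\le x(p')$ and $y\le y(p)$, so it suffices to show that this edge is to the right of $x(p')$ at heights up to $y(p)$. This is clear if $x(z_k)\ge x(p')$. Otherwise the left edge is blue, since an $\tR$ edge would give $x(p')=x(p)<x(z_1)$. Then $p'$ is a blue descendant of $z_1$, and Lemma~\ref{lem:gaps}(d) gives $x(p')-x(z_k)\le y(z_k)$. Also $x(q)-x(p')\ge\gamma(q)\ge X(p)$ by Lemma~\ref{lem:gaps}(a). A point $(1-\lambda)q+\lambda z_k$ of height at most $y(p)$ has $\lambda\le y(p)/y(z_k)\le1/4$. Its $x$-coordinate therefore exceeds $x(p')$ by at least $\frac34X(p)-y(p)>0$.

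Now direct all edges upwards. This gives an acyclic plane digraph whose only source $a_r$ and only sink $a_b$ are on the outer face. Such a digraph has an upward planar drawing with bends that has the same embedding and the same vertex heights~\cite{DT}. Fix a height, and list from left to right the edges that cross it in that drawing, together with the vertex at that height if there is one. Consecutive items lie on the left and right paths of a common inner face. By what we have shown, they occur in the same strict order in our straight-line drawing. As this holds at every height, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:chords}
Every $br$-path, $gr$-path and $gb$-path has increasing chords.
\end{lemma}
\begin{proof}
Let $m$ be the meeting vertex. Consider first a $br$-path. Levels increase along it. By Lemma~\ref{lem:edges}, each edge has a direction $(-\lambda,1)$ with $0\le\lambda\le4\beta_m$, or a direction $(1,\sigma)$ with $\sigma\ge4\beta_m$. Any two such directions have nonnegative inner product, so Lemma~\ref{lem:test} applies.

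Now consider a $gr$-path or a $gb$-path. If the first edge of the blue part has type $\tGB$, move it to the green part, and repeat. By Lemma~\ref{lem:knee}(b) we may then assume:
\begin{quote}
($*$) If the blue part is not empty, the outgoing red edge of $m$ is not of type $\tRG$. In particular, $m$ is then the lowest vertex of $A(m)$.
\end{quote}
The $x$-coordinate never decreases along the path. After $m$, a $gr$-path only rises and a $gb$-path only falls. An edge of the green part that leaves a vertex $s$ advances $x$ by at least $\beta_sy(s)$, and by at least $y(s)$ if it has type $\tRG$. We check Lemma~\ref{lem:test} for an edge from $v$ to $v'$ and another vertex $w$ of the path.

\medskip\noindent
\emph{Case 1: the edge has type $\tR$ or $\tRG$.} It rises with slope at most $\beta_{v'}$.

Let $w$ be later. There is nothing to prove unless $w$ is lower than $v'$. Then the next edge is not in the red part, and by ($*$) it is not in the blue part. So it is in the green part, and $x(w)-x(v')\ge\beta_{v'}y(v')\ge\beta_{v'}(y(v')-y(w))$, as required.

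Let $w$ be earlier. There is nothing to prove unless $w$ is higher than $v$. Then $w$ comes before $m$. If the edge leaving $w$ has type $\tRG$, then $x(v)-x(w)\ge y(w)$. Otherwise $\ell(v')<\ell(w)$ by Lemma~\ref{lem:orders}(e), and $x(v)-x(w)\ge\beta_wy(w)$. Either way $x(v)-x(w)\ge\beta_{v'}(y(w)-y(v))$.

\medskip\noindent
\emph{Case 2: the edge is in the green part and has type $\tG$ or $\tGB$.} Its direction is $(\lambda,-1)$ with $\lambda\ge\beta_v$.

Let $w$ be earlier. Then $x(w)<x(v)$, so Lemma~\ref{lem:gaps}(c) gives $\lambda(x(v)-x(w))\ge y(v)\ge y(v)-y(w)$.

Let $w$ be later. There is nothing to prove unless $w$ is higher than $v'$. Then the next edge is not in the blue part. Nor is it the outgoing blue edge of $v'$ with type $\tRB$, by Lemma~\ref{lem:face}(b). Hence $x(w)>x(v')$. Also $\ell(w)<\ell(v)$ by Lemma~\ref{lem:orders}(d,e). So $\lambda(x(w)-x(v'))\ge\beta_vX(w)\ge y(w)\ge y(w)-y(v')$.

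\medskip\noindent
\emph{Case 3: the edge is in the red part and has type $\tRB$.} It points straight up. Later vertices are higher than $v'$, and earlier vertices of the red part are lower than $v$. The green part lies in $A(m)$. If $v\ne m$, then $A(m)\prec v$ by Lemma~\ref{lem:compare}(c). If $v=m$, then by Lemma~\ref{lem:knee}(a) a green child of $m$ must be joined to it by an $\tRG$ edge, so $A(m)\preceq v$.

\medskip\noindent
\emph{Case 4: the edge is in the blue part.} It points down and weakly to the right. Later vertices are lower than $v'$, and earlier vertices of the blue part are higher than $v$. The green part lies in $A(m)$, and $v\preceq A(m)$ by Lemma~\ref{lem:orders}(b) if $v\ne m$ and by ($*$) if $v=m$. Since $x$ never decreases, both inequalities hold.
\end{proof}

It remains to bound the detour. Call a step from a point $v$ to a point $v'$ \emph{safe for $t$} if $(t-v')\cdot(v'-v)\ge0$. Equivalently, $v'$ lies in the closed disc with diameter $vt$.

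\begin{lemma}\label{lem:safe}
Consider a route from a point $s$ to a point $t$ that consists of at most $n$ steps, each contained in an edge of the drawing and safe for $t$. Its length is at most $(\sqrt2+\eps)D(s,t)$.
\end{lemma}
\begin{proof}
Put $d=D(s,t)$ and $\delta=4/K$. Safe steps reduce the distance to $t$, so the route stays within distance $d$ of $t$, and each step has length at most $d$. By Lemma~\ref{lem:edges}, one coordinate of each step is at most $\delta$ times the other in absolute value.

By symmetry, consider a step $v'-v=(\xi,\eta)$ with $\xi>0$ and $|\eta|\le\delta\xi$. Safety gives $x(t)-x(v')\ge-\delta d$. So the horizontal distance to $t$ drops by at least $\xi-2\delta d$, while the vertical distance grows by at most $|\eta|\le\delta d$. Since $D(v,v')\le\xi+|\eta|$, the $L_1$ distance to $t$ drops by at least $D(v,v')-4\delta d$. Summing over all steps, the length of the route is at most $\sqrt2\,d+4n\delta d\le(\sqrt2+\eps)d$.
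\end{proof}

On a self-approaching path, the portion between any two points is such a route. Hence Lemmas~\ref{lem:planar}, \ref{lem:chords} and~\ref{lem:safe} together prove Theorem~\ref{thm:main}.\qed

\section{Finding the paths by local routing}\label{sec:routing}

\begin{theorem}\label{thm:routing}
The drawing of Theorem~\ref{thm:main} can be chosen to have both of the following properties.
\begin{enumerate}
\item Every vertex other than the destination $t$ has an edge that is safe for $t$. Following arbitrary safe edges from $s$ leads to $t$ along a path of length at most $(\sqrt2+\eps)D(s,t)$.
\item There is a deterministic memoryless rule, independent of $G$ and $\eps$, that follows the canonical path to $t$ using only the coordinates of the current vertex, its neighbours and $t$. The route therefore has increasing chords and detour at most $\sqrt2+\eps$.
\end{enumerate}
\end{theorem}
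\begin{proof}
The first edge of a self-approaching path to $t$ is safe for $t$. Safe edges strictly reduce the distance to $t$, so a route of safe edges repeats no vertex. Lemma~\ref{lem:safe} now gives the first statement.

For the second, label each vertex with its preorder rank and its number of descendants in each of the three trees. The label includes the level and has $O(\log n)$ bits. By~\eqref{eq:y}, each $y(v)$ may be chosen freely in an interval of the form $[Y,2Y)$, so we may prescribe its binary significand. Let the digits after the leading $1$ be a self-delimiting code for the label of $v$.

Two labels determine whether one vertex is an ancestor of the other in $T_i$. By Lemma~\ref{lem:orderly}, adjacent vertices are related in $T_i$ only if they are parent and child. So the current vertex $s\ne t$ can identify its parents and children, and it can apply the first of these instructions whose condition holds.
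\begin{enumerate}
\item[(i)] If $t$ is a descendant of $s$ in some $T_i$, go to the child of $s$ in $T_i$ whose subtree contains $t$.
\item[(ii)] If $\ell(s)<\ell(t)$ and $y(s)<y(t)$, go to $b(s)$.
\item[(iii)] If $x(s)<x(t)$, go to $g(s)$.
\item[(iv)] Go to $r(s)$.
\end{enumerate}

Removing the first edge of a canonical path leaves the canonical path from the next vertex. So we need only check that the rule takes the correct first edge. If $s$ lies on some $P_i(t)$, then $i$ is unique by (S1), and (i) is correct. Otherwise (i) does not apply, the canonical path starts with an outgoing edge of $s$, and its meeting vertex $m$ differs from $s$.

Suppose that the path starts in blue. It is a $br$-path from $s$ to $t$, or the reverse of a $gb$-path from $t$ to $s$. By Lemma~\ref{lem:compare}(a,b), instruction (ii) applies.

Suppose that it starts in green. Then $x(s)<x(t)$. If it is a $gb$-path with $t\ne m$, then $t\prec s$. Otherwise it is a $gr$-path, and its green part has an edge not of type $\tRG$ because $s\notin P_r(t)$. Then $\ell(t)<\ell(s)$ by Lemma~\ref{lem:orders}(e). In both cases (ii) fails and (iii) applies.

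Suppose that it starts in red. Its reverse is a $gr$-path or a $br$-path from $t$ to $s$, so $t\prec s$ by Lemma~\ref{lem:compare}, and (ii) fails. For a $gr$-path we know that $x(t)\le x(s)$. For a $br$-path, let $v$ be the upper end of the first edge of the red part that is not of type $\tRB$; it exists because $s\notin P_b(t)$. Then $r(v)$ is a blue ancestor of $t$, so $t<_b v$ by Lemma~\ref{lem:orderly}. Hence $x(t)\le x(v)\le x(s)$. So (iii) fails too, and the rule takes the red edge.
\end{proof}

\section{Conclusions}

Every 3-connected planar graph has an increasing-chord drawing without crossings, and the paths can be found locally. Our drawings do not settle the following questions.

\begin{itemize}
\item Can the faces be made convex? In our construction they need not be. A positive answer would strengthen the convex form of the greedy embedding conjecture, discussed in~\cite{DDF}.
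\item How large must the coordinates be? For fixed $\eps$, ours are dyadic rationals with $2^{O(n)}$ bits. Is a polynomial number of bits enough?
\item Can self-approaching paths be found by a purely geometric rule? The first rule of Theorem~\ref{thm:routing} is geometric, but we have only bounded its dilation. The second reads labels from the coordinates, so it is not invariant under translating the drawing.
\end{itemize}

\end{document}
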